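# A short convexity proof of the uniqueness of simplex ground states with small diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Seo recently proved that a power-law aggregation–diffusion energy in the strict simplex regime has, for small diffusion, a unique minimizer up to rigid motions. This minimizer consists of $d+1$ symmetric clusters of equal mass. We give a short proof of their theorem in full. Two minimizers are joined by transporting each cluster optimally and interpolating the cluster masses linearly. Unless they coincide, the midpoint has lower energy. The uniqueness argument needs no rate of convergence, no rescaling and no estimate at the free boundary, and it is the same for all $m>1$.

## 1. Introduction

Fix $d\ge1$, $m>1$ and $\alpha>\beta\ge2$. Let $W(x)=w(|x|)$, where $w(s)=s^\alpha/\alpha-s^\beta/\beta$. For $\kappa>0$ and a probability measure $\rho$ on $\mathbb R^d$, put
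$$
\mathcal E_\kappa=\mathcal W+\kappa\,\mathcal U,\qquad
\mathcal W(\rho)=\frac12\iint W(x-y)\,d\rho(x)\,d\rho(y),\qquad
\mathcal U(\rho)=\frac1{m-1}\int\rho^m\,dx,
$$
with $\mathcal U(\rho)=\infty$ if $\rho$ has no density. "Minimizer" always means global minimizer, and rigid motions include reflections.

Let $\Delta=\{x_0,\dots,x_d\}$ be the vertex set of a centered regular simplex with unit edges. A *symmetry* of $\Delta$ is an orthogonal map that permutes it. Write
$$
u=\frac1{d+1},\qquad \rho_\Delta=u\sum_i\delta_{x_i},\qquad r=r_\kappa=\kappa^{1/(d(m-1)+2)} .
$$
Lim and McCann [LM] and Davies, Lim and McCann [DLM] found a threshold $\alpha_\Delta(\beta)\ge\beta$ above which $\rho_\Delta$ is the only minimizer of $\mathcal W$ up to rigid motions. **We assume $\alpha>\alpha_\Delta(\beta)$ throughout.** The following is the main theorem of Lim and Seo [LS, Theorem 1.1], with their normalization written out.

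**Theorem 1.** *There are $\kappa_*,L>0$, depending only on $d,m,\alpha,\beta$ and satisfying $Lr_{\kappa_*}\le1/2$, such that for $0<\kappa<\kappa_*$ the energy $\mathcal E_\kappa$ has a minimizer $\rho_\kappa$ with the following properties.*

*(a) Every minimizer is the image of $\rho_\kappa$ under a rigid motion.*

*(b) $\rho_\kappa$ is centered and invariant under every symmetry of $\Delta$.*

*(c) $\operatorname{supp}\rho_\kappa\subset\bigcup_iB_{Lr}(x_i)$, each of these balls has mass exactly $u$, and $\rho_\kappa\le Lr^{-d}$.*

*(d) $\rho_\kappa$ is the only minimizer supported in $\bigcup_iB_{Lr}(x_i)$ whose restrictions $\rho_i$ to these balls satisfy*
$$
\sum_i\int(x-x_i)\,d\rho_i=0,\qquad \sum_i\int(x-x_i)\otimes x_i\,d\rho_i\ \text{ is symmetric.}\tag{1}
$$

Parts (c) and (d) say that $\rho_\kappa$ is the normalized minimizer in the sense of [LS, Definition 3.9].

### The previous proof

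To our knowledge, the only earlier proof is that of [LS]. It compares two minimizers at the scale $r$, so it must first control every minimizer at that scale. This takes:

- a sharp energy estimate (Lemma 3.2 there);
- a quantitative rigidity lemma for simplices (Lemma 3.5);
- rates for the heights, masses and positions of the clusters (Lemma 3.6);
- a quantitative alignment (Lemmas 3.8 and 3.10).

The rescaled densities are then compared in a weighted norm (Lemma 3.13). For $m>2$ the weight degenerates at the free boundary, which requires a further coarea estimate (Lemma 3.12).

### What is new

We replace this chain by one midpoint inequality, Proposition 4. It holds in a neighborhood of $\rho_\Delta$ whose size does not depend on $\kappa$, so a qualitative compactness argument is all the preparation it needs.

The obstacle to such an inequality is that two minimizers may have different cluster masses. We overcome it with the *logarithmic* convexity of $\mathcal U$ along optimal transport. This bounds the diffusion cost of a mass difference $h$ by $C\kappa\,\mathcal U|h|^2$. Since $\kappa\,\mathcal U\to0$ for minimizers, the interaction energy absorbs that cost.

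The scale $r$ enters only after uniqueness and symmetry are known. Locating the clusters is then a matter of one scalar equation. The same equation gives a short proof of the second theorem of [LS], on the limiting shape, which we include in Section 5.

Proving uniqueness by displacement convexity is due to McCann [M], as is the logarithmic convexity (6) below. A local displacement-convexity argument for the dynamics is announced in [LS, Remark 1.3]. It concerns small $\infty$-Wasserstein perturbations, which preserve the cluster masses. The distinction between shifting and reallocating point masses appears in Fellner and Raoul [FR]. From [LS] we keep the standard existence and compactness arguments, the use of a polar decomposition, the algebra in (3), (8) and (9), the height bound in Section 4, and the deduction of symmetry from uniqueness. All of these are proved here, and no result of [LS] is assumed.

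### Quoted results

We quote two results. The first concerns $\kappa=0$ and is also the starting point of [LS]. The second is textbook optimal transport.

**Fact A** ([DLM, Theorems 1.2 and 1.5]). *The minimizers of $\mathcal W$ are exactly the rigid images of $\rho_\Delta$. The potential $V=W*\rho_\Delta$ attains its minimum exactly on $\Delta$. Moreover, $\alpha_\Delta(2)=4$ if $d\ge2$, and $\alpha_\Delta(2)=3$ if $d=1$.*

The statement about $V$ is [DLM, Theorem 1.2], started from any pair $(\alpha',\beta)$ with $\alpha_\Delta(\beta)<\alpha'<\alpha$.

**Fact B** (Brenier, McCann; see [M] or [V, Theorems 2.12 and 4.8, Proposition 5.9]). *Let $\mu,\nu$ be compactly supported probability densities. There is a convex function $\psi$ such that $T=\nabla\psi$ pushes $\mu$ to $\nu$, and $\int|T-\mathrm{id}|^2d\mu$ equals the squared Wasserstein distance $d_2(\mu,\nu)^2$. For $t\in[0,1]$, the map $T_t=(1-t)\,\mathrm{id}+tT$ pushes $\mu$ to a density $\mu^t$, and*
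$$
\mu=(\mu^t\circ T_t)\,J_t\quad\mu\text{-a.e.},\qquad J_t=\det\big((1-t)I+tD^2\psi\big),
$$
*where $D^2\psi\ge0$ is the almost everywhere defined Hessian.*

### Notation

Balls are open. Positive constants $c,C$ depend only on $d,m,\alpha,\beta$. Put $e_{ij}=x_i-x_j$. We may realize $\Delta$ as the standard basis of $\mathbb R^{d+1}$, centered and divided by $\sqrt2$. This gives
$$
\sum_ix_i=0,\qquad\sum_ix_i\otimes x_i=\tfrac12I,\qquad|x_i|^2=\frac d{2d+2}\ge\frac14 .\tag{2}
$$
For $i\ne j$, the reflection $G_{ij}$ in $e_{ij}^\perp$ exchanges $x_i$ and $x_j$ and fixes the other vertices.

The kernel $W$ is $C^2$, and $\nabla W(e_{ij})=0$ for all $i,j$. Also $W(0)=0$, and $W(e_{ij})=w(1)<0$ for $i\neq j$. The Hessians $H_{ij}=D^2W(e_{ij})$ are
$$
H_{ij}=(\alpha-\beta)\,e_{ij}\otimes e_{ij}\quad(i\ne j),\qquad H_{ii}=-\mathbf 1_{\{\beta=2\}}I .
$$
By (2),
$$
H_i:=\sum_jH_{ij}=(\alpha-\beta)\Big((d+1)\,x_i\otimes x_i+\tfrac12I\Big)-\mathbf 1_{\{\beta=2\}}I\ \ge\ \sigma I\tag{3}
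$$
for some $\sigma>0$. Positivity is clear if $\beta>2$. If $\beta=2$, then by Fact A either $d\ge2$ and $\alpha>4$, or $d=1$ and $H_i=\alpha-3>0$.

## 2. Minimizers lie near the simplex

Let $F(s)=\big[\tfrac{m-1}m s\big]_+^{1/(m-1)}$. The first lemma is standard; compare [CDP].

**Lemma 2.** *For every $\kappa>0$ a minimizer exists. Every minimizer $\rho$ has the continuous density*
$$
\rho=F\Big(\frac{\ell-W*\rho}\kappa\Big),\qquad \ell=2\mathcal W(\rho)+m\kappa\,\mathcal U(\rho).\tag{4}
$$

*Proof.* We have $c|x|^\alpha-C\le W(x)\le|x|^\alpha$. By Fubini's theorem, a measure $\rho$ of finite energy has a finite $\alpha$-th moment. So $W*\rho$ is continuous, and $\rho$ can be centered. For centered $\rho$, Jensen's inequality gives
$$
W*\rho(x)\ge c|x|^\alpha-C.\tag{5}
$$
Hence a centered minimizing sequence has bounded $\alpha$-th moments and is bounded in $L^m$. A subsequence converges narrowly, and weakly in $L^m$, to a probability density. This limit is a minimizer, because $\mathcal U$ is weakly lower semicontinuous and $W$ is continuous and bounded below.

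Let $\rho$ be a minimizer and put $\Psi=\frac{m\kappa}{m-1}\rho^{m-1}+W*\rho$. Let $\nu$ be any bounded, compactly supported probability density. Differentiating $\mathcal E_\kappa((1-t)\rho+t\nu)$ at $t=0^+$ gives $\int\Psi\,d\nu\ge\int\Psi\,d\rho=\ell$. Hence $\Psi\ge\ell$ a.e., with equality $\rho$-a.e. This is (4). ∎

For $0<\eta\le1/4$, let $\mathcal C_\eta$ be the set of probability measures $\rho=\sum_ia_i\mu_i$ such that:

- each $\mu_i$ is a probability measure supported in $B_\eta(x_i)$, and $|a_i-u|\le\eta u$;
- there is a **symmetric** matrix $P$ such that $\mu_i$ has barycenter $Px_i$ for every $i$.

The second condition removes the small rigid motions. Every symmetry $G$ of $\Delta$ preserves $\mathcal C_\eta$, since it permutes the balls and replaces $P$ by $GPG^T$.

**Lemma 3.** *Fix $\eta\in(0,1/4]$. If $\kappa$ is small enough, every minimizer $\rho$ satisfies $\kappa\,\mathcal U(\rho)\le\eta$ and has a rigid image in $\mathcal C_\eta$.*

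*Proof.* Let $\kappa_n\to0$, and let $\rho_n$ be centered minimizers, with multipliers $\ell_n$ as in (4). It suffices to prove the conclusion along a subsequence.

Comparison with mollifications of $\rho_\Delta$ gives $\limsup\mathcal E_{\kappa_n}(\rho_n)\le\mathcal W(\rho_\Delta)=\min\mathcal W$. Therefore
$$
\mathcal W(\rho_n)\to\mathcal W(\rho_\Delta),\qquad\kappa_n\,\mathcal U(\rho_n)\to0,\qquad\ell_n\to2\mathcal W(\rho_\Delta)=\min V .
$$
By (4), $W*\rho_n\le\ell_n$ on $\operatorname{supp}\rho_n$. So by (5) the supports lie in a fixed ball, and a subsequence converges narrowly to a minimizer of $\mathcal W$. After one fixed rigid motion, the limit is $\rho_\Delta$.

Now $W*\rho_n\to V$ locally uniformly. Every accumulation point $y$ of points $y_n\in\operatorname{supp}\rho_n$ therefore has $V(y)\le\min V$, and so lies in $\Delta$. Thus the supports shrink to $\Delta$. The part of $\rho_n$ near $x_i$ has mass tending to $u$ and barycenter tending to $x_i$.

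Since the $x_i$ form an affine basis, these barycenters can be written as $K_nx_i+\xi_n$, with matrices $K_n\to I$ and vectors $\xi_n\to0$. Take the polar decomposition $K_n=Q_nP_n$, where $P_n=(K_n^TK_n)^{1/2}$. Then $Q_n\to I$. The rigid motions $x\mapsto Q_n^T(x-\xi_n)$ tend to the identity and move the barycenters to $P_nx_i$. For large $n$ they map $\rho_n$ into $\mathcal C_\eta$. ∎

## 3. The midpoint inequality

In the setting of Fact B we have $\int(\mu^t)^m=\int(\mu^t\circ T_t)^{m-1}d\mu=\int\mu^mJ_t^{1-m}$. Applying $\frac{1+s}2\ge\sqrt s$ to the eigenvalues of $D^2\psi$ gives $J_{1/2}\ge\sqrt{J_1}$. The Cauchy–Schwarz inequality then yields
$$
\mathcal U(\mu^{1/2})\le\frac1{m-1}\int\mu^mJ_1^{(1-m)/2}\le\sqrt{\mathcal U(\mu)\,\mathcal U(\nu)},\tag{6}
$$
where $\mu^{1/2}$ is the interpolant at $t=1/2$.

**Proposition 4.** *There is $c>0$ such that the following holds for all sufficiently small $\eta$ and all $\kappa>0$. Let $\rho_0=\sum a_i\mu_i$ and $\rho_1=\sum b_i\nu_i$ belong to $\mathcal C_\eta$, with $\kappa\,\mathcal U(\rho_0)\le\eta$ and $\kappa\,\mathcal U(\rho_1)\le\eta$. Then some probability measure $\rho_{1/2}$ satisfies*
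$$
\mathcal E_\kappa(\rho_{1/2})\le\frac{\mathcal E_\kappa(\rho_0)+\mathcal E_\kappa(\rho_1)}2-c\Big(|b-a|^2+\sum_id_2(\mu_i,\nu_i)^2\Big).\tag{7}
$$

*Proof.* Let $\mathrm{id}+v_i$ be the map of Fact B from $\mu_i$ to $\nu_i$. Its interpolants $\mu_i^t$ stay in the convex set $B_\eta(x_i)$. Put
$$
h=b-a,\qquad S=\sum_i\int|v_i|^2d\mu_i=\sum_id_2(\mu_i,\nu_i)^2,\qquad\rho_t=\sum_i(a_i+th_i)\,\mu_i^t .
$$

*Interaction energy.* We have $2\mathcal W(\rho_t)=\sum_{i,j}p_{ij}(t)g_{ij}(t)$, where
$$
p_{ij}=(a_i+th_i)(a_j+th_j),\qquad g_{ij}=\iint W\big(x+tv_i(x)-y-tv_j(y)\big)\,d\mu_i(x)\,d\mu_j(y).
$$
Write $o(1)$ for quantities that tend to $0$ with $\eta$, uniformly in $t$, $\rho_0$ and $\rho_1$. Then $p_{ij}=u^2+o(1)$, $|p_{ij}'|\le2|h|$ and $p_{ij}''=2h_ih_j$. The argument of $W$ stays within $2\eta$ of the critical point $e_{ij}$. Since $W$ is $C^2$,
$$
g_{ij}=W(e_{ij})+o(1),\qquad g_{ij}'=o(1)\sqrt S,\qquad g_{ij}''=q_{ij}+o(1)S,
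$$
where
$$
q_{ij}=\iint\big(v_i(x)-v_j(y)\big)\cdot H_{ij}\big(v_i(x)-v_j(y)\big)\,d\mu_i(x)\,d\mu_j(y),\qquad |q_{ij}|\le CS .
$$
Because $\sum_ih_i=0$, we have $\sum_{i,j}h_ih_jW(e_{ij})=w(1)\sum_{i\ne j}h_ih_j=|w(1)|\,|h|^2$. The product rule now gives
$$
\frac{d^2}{dt^2}\mathcal W(\rho_t)=|w(1)|\,|h|^2+\frac{u^2}2\sum_{i,j}q_{ij}+o(1)\big(|h|^2+S\big).\tag{8}
$$

By the definition of $\mathcal C_\eta$, there is a symmetric matrix $M$ with $\int v_i\,d\mu_i=Mx_i$ for all $i$. Expanding $q_{ij}$, we get
$$
\frac12\sum_{i,j}q_{ij}=\sum_i\int v_i\cdot H_iv_i\,d\mu_i-\sum_{i,j}Mx_i\cdot H_{ij}Mx_j .
$$
The first sum is at least $\sigma S$, by (3). The second sum is nonpositive. Indeed, $H_{ii}\le0$, and the array $s_{ij}=x_i\cdot Mx_j$ is symmetric with zero row sums, so
$$
\frac1{\alpha-\beta}\sum_{i,j}Mx_i\cdot H_{ij}Mx_j\le\sum_{i,j}(s_{ii}-s_{ij})(s_{ij}-s_{jj})=-\Big(\sum_is_{ii}\Big)^2-\sum_{i,j}s_{ij}^2 .\tag{9}
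$$
Put $c_0=\frac12\min\{|w(1)|,\sigma u^2\}$. For small $\eta$, the right side of (8) is at least $c_0(|h|^2+S)$. Hence
$$
\mathcal W(\rho_{1/2})\le\frac{\mathcal W(\rho_0)+\mathcal W(\rho_1)}2-\frac{c_0}8\big(|h|^2+S\big).\tag{10}
$$

*Internal energy.* Since $a_i,b_i\ge3u/4$,
$$
\Big(\frac{a_i+b_i}2\Big)^m=\Big(a_ib_i+\frac{h_i^2}4\Big)^{m/2}\le(1+C|h|^2)\sqrt{a_i^mb_i^m}.
$$
The balls $B_\eta(x_i)$ are disjoint, so (6) gives
$$
\begin{aligned}
\mathcal U(\rho_{1/2})=\sum_i\Big(\frac{a_i+b_i}2\Big)^m\mathcal U(\mu_i^{1/2})
&\le(1+C|h|^2)\sum_i\sqrt{a_i^m\,\mathcal U(\mu_i)\cdot b_i^m\,\mathcal U(\nu_i)}\\
&\le(1+C|h|^2)\,\frac{\mathcal U(\rho_0)+\mathcal U(\rho_1)}2 .
\end{aligned}
$$
Thus $\kappa\,\mathcal U(\rho_{1/2})$ exceeds the average of $\kappa\,\mathcal U(\rho_0)$ and $\kappa\,\mathcal U(\rho_1)$ by at most $C\eta|h|^2$. Together with (10), this proves (7) with $c=c_0/16$ as soon as $C\eta\le c_0/16$. ∎

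## 4. Proof of Theorem 1

For $\rho\in\mathcal C_\eta$, continuity of $D^2W$ gives $D^2(W*\rho)=uH_i+o(1)$ on $\overline{B_\eta(x_i)}$ as $\eta\to0$. By (3), we can therefore fix $\eta\le1/4$ so that Proposition 4 holds and
$$
2c_1I\le D^2(W*\rho)\le2C_1I\quad\text{on each }\overline{B_\eta(x_i)},\ \text{ for all }\rho\in\mathcal C_\eta,\tag{11}
$$
with constants $c_1,C_1>0$. Let $\kappa$ be small enough for Lemma 3.

**Uniqueness and symmetry.** By Lemmas 2 and 3, minimizers exist, and each has a rigid image in $\mathcal C_\eta$. Two distinct minimizers in $\mathcal C_\eta$ would, by (7), have a midpoint of lower energy. So $\mathcal C_\eta$ contains exactly one minimizer, $\rho_\kappa=\sum a_i\mu_i$. This proves (a).

Symmetries of $\Delta$ preserve both $\mathcal E_\kappa$ and $\mathcal C_\eta$, so they fix $\rho_\kappa$. The reflections $G_{ij}$ show that every $a_i$ equals $u$. The barycenter of $\rho_\kappa$ is then $u\sum_iPx_i=0$. This proves (b).

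**Width of the clusters.** Let $\Phi=W*\rho_\kappa$, and let $z_i$ be a maximum point of $\rho_\kappa$ in $B_\eta(x_i)$. By (4) and (11), $z_i$ is the unique minimum point of $\Phi$ in this ball. The height $\lambda=\ell-\Phi(z_i)$ is positive, and it is independent of $i$ by symmetry. Taylor's formula gives
$$
\lambda-C_1|x-z_i|^2\le\ell-\Phi(x)\le\lambda-c_1|x-z_i|^2\qquad\text{on }\overline{B_\eta(x_i)} .\tag{12}
$$
On $\partial B_\eta(x_i)$ we have $\rho_\kappa=0$, that is, $\ell-\Phi\le0$. So by the lower bound in (12), the ball of radius $\sqrt{\lambda/(2C_1)}$ about $z_i$ lies in $B_\eta(x_i)$, and $\ell-\Phi\ge\lambda/2$ on it. Integrating (4) over this ball gives $1\ge c\,\lambda^{d/2}(\lambda/\kappa)^{1/(m-1)}$, or equivalently $\lambda\le Cr^2$. The upper bound in (12) now yields
$$
\operatorname{supp}\mu_i\subset B_{Cr}(z_i),\qquad\rho_\kappa\le C(r^2/\kappa)^{1/(m-1)}=Cr^{-d}.\tag{13}
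$$

**Position of the clusters.** The point $z_0$ is fixed by the reflections $G_{jk}$ with $j,k\ge1$, whose normals span $x_0^\perp$. Hence $z_0=\tau x_0$ for some $\tau\in\mathbb R$; for $d=1$ this is automatic. By symmetry, $z_j=\tau x_j$ for all $j$. Also $|\tau-1|\le\eta/|x_0|\le1/2$. Since $\nabla W$ is locally Lipschitz and $u\sum_je_{0j}=x_0$, (13) gives
$$
0=\nabla\Phi(z_0)=u\sum_j\int\nabla W(z_0-y)\,d\mu_j(y)=u\sum_j\nabla W(\tau e_{0j})+O(r)=w'(\tau)\,x_0+O(r).\tag{14}
$$
On $[\frac12,\frac32]$ we have $|w'(\tau)|=\tau^{\beta-1}|\tau^{\alpha-\beta}-1|\ge c|\tau-1|$. Therefore $|z_i-x_i|\le Cr$. With (13), this proves (c) for a suitable $L$. We choose $\kappa_*$ small enough that also $Lr_{\kappa_*}\le\eta$.

**Normalization.** Let $\rho$ be any minimizer supported in $\bigcup_iB_{Lr}(x_i)$. By (a) and (c), it consists of $d+1$ clusters of mass $u$, with diameters less than $1/2$ and mutual distances greater than $1/2$. So each ball contains exactly one cluster. Write the barycenters as $Kx_i+\xi$. By (2), the two sums in (1) equal $\xi$ and $\frac u2(K-I)$. Thus (1) holds if and only if $\rho\in\mathcal C_\eta$, that is, if and only if $\rho=\rho_\kappa$. This proves (d), and Theorem 1. ∎

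**Remark.** The proof also gives a stability estimate whose constant does not depend on $\kappa$. If $\rho=\sum b_i\nu_i\in\mathcal C_\eta$ and $\kappa\,\mathcal U(\rho)\le\eta$, then (7) and the minimality of $\rho_\kappa=u\sum\mu_i$ give
$$
\mathcal E_\kappa(\rho)-\mathcal E_\kappa(\rho_\kappa)\ge2c\sum_i\Big((b_i-u)^2+d_2(\mu_i,\nu_i)^2\Big).
$$

## 5. Complement: the limiting shape

This section is not needed for Theorem 1. It recovers [LS, Theorem 1.2] from the estimates above. Put
$$
A_i=\tfrac u2H_i=\tfrac12D^2V(x_i),\qquad f_i(y)=F(\lambda_*-y\cdot A_iy),
$$
where $\lambda_*>0$ is the unique number with $\int f_i=u$. It does not depend on $i$, because the $A_i$ are orthogonally conjugate.

**Corollary 5.** *Let $\rho_{\kappa,i}=u\mu_i$ be the clusters of $\rho_\kappa$. Each set $\{\rho_{\kappa,i}>0\}$ is convex with $C^2$ boundary, and $\rho_\kappa^{m-1}$ is concave on it. As $\kappa\to0$, the functions $r^d\rho_{\kappa,i}(x_i+r\,\cdot)$ converge to $f_i$ in $L^1\cap L^\infty$, and their supports converge to $\{y:y\cdot A_iy\le\lambda_*\}$ in Hausdorff distance. Moreover,*
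$$
\frac{d_2(\rho_\kappa,\rho_\Delta)^2}{r^2}\longrightarrow\frac{\lambda_*\operatorname{tr}A_0^{-1}}{d+2+2/(m-1)} .
$$

*Proof.* The set $\{\rho_{\kappa,i}>0\}=\{\Phi<\ell\}\cap B_\eta(x_i)$ is compactly contained in $B_\eta(x_i)$. It contains the only critical point of the strictly convex $C^2$ function $\Phi$ in that ball. With (4) and the implicit function theorem, this gives the first assertion.

By Theorem 1(c), $D^2\Phi(z_i+ry)\to2A_i$ locally uniformly in $y$ as $\kappa\to0$. So (4) and Taylor's formula give, locally uniformly,
$$
r^d\rho_{\kappa,i}(z_i+ry)=F\big(\lambda/r^2-y\cdot A_iy+o(1)\big).
$$
These functions have integral $u$ and supports in a fixed ball, and $\lambda/r^2$ is bounded. Hence every limit point of $\lambda/r^2$ equals $\lambda_*$, and the functions converge to $f_i$ uniformly and in $L^1$. Their supports also converge, because $\lambda_*-y\cdot A_iy$ is positive inside the limiting ellipsoid and negative outside it.

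Since $f_j$ is even, $\int(y-z_j)\,d\mu_j(y)=o(r)$. Expanding $\nabla W$ to first order about $\tau e_{0j}$ therefore improves the error in (14) to $o(r)$. So $z_i=x_i+o(r)$, and we may replace $z_i$ by $x_i$ in these limits.

Finally, sending each point to its nearest vertex transports $\rho_\kappa$ optimally to $\rho_\Delta$. Hence $d_2(\rho_\kappa,\rho_\Delta)^2/r^2\to\sum_i\int|y|^2f_i$. The stated value follows from the substitution $y=\sqrt{\lambda_*}A_i^{-1/2}\zeta$ and the Beta-function identity
$$
\int_{B_1}|\zeta|^2(1-|\zeta|^2)^s\,d\zeta=\frac d{d+2+2s}\int_{B_1}(1-|\zeta|^2)^s\,d\zeta,\qquad s=\frac1{m-1}.\qquad∎
$$
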